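\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\minrep}{\textsc{Min-Rep}}
\newcommand{\tcspanner}{\textsc{$k$-TC-Spanner}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{Hardness of Transitive-Closure Spanners from One Graph Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$k$-transitive-closure-spanner ($k$-TC-spanner)} of a digraph has the same
reachability relation as the digraph and joins every reachable pair by a path of at most
$k$ edges. We give a short proof of the main theorem of Bhattacharyya, Grigorescu, Jung,
Raskhodnikova and Woodruff (SODA, 2009) on approximating the size of the sparsest such spanner.

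\paragraph{Inapproximability.} The theorem says that, for all constants $k\ge3$ and
$\eps\in(0,1)$, a ratio of $2^{\log^{1-\eps}n}$ cannot be achieved in polynomial time unless
$NP\subseteq DTIME(n^{\polylog n})$. Our reduction starts from an arbitrary instance of
\minrep\ and preserves its optimum, after scaling, up to a factor of~$4$. The same method gives
their $\Omega(\log n)$ bound for $k=2$.

\paragraph{Technique.} Hardness is easy to prove when the edges of the input are free and only
added edges are counted. We show, by double counting, that multiplying a layered graph by a
butterfly makes its edges almost free.
\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{spanner} replaces a graph by a sparse one in which distances remain short. When only
reachability matters, the sparse graph may use any edge of the transitive closure. This leads
to the following notion, introduced by Bhattacharyya, Grigorescu, Jung, Raskhodnikova and
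Woodruff~\cite{BGJRW} to unify problems in property testing, access control and data
structures.

\begin{definition}[TC-spanner]
Let $G$ be a digraph and $k\ge1$ an integer. A digraph $K$ on the same vertices is a
\textbf{$k$-TC-spanner} of $G$ if:
\begin{enumerate}
\item every edge of $K$ belongs to the transitive closure of $G$;
\item whenever $u$ reaches $v$ in $G$, there is a path from $u$ to $v$ in $K$ with at most
$k$ edges.
\end{enumerate}
\end{definition}
\noindent
The problem \tcspanner\ asks for $S_k(G)$, the least number of edges in a $k$-TC-spanner
of~$G$.

\subsection{Related Work}
\paragraph{Approximability of TC-spanners.}
\tcspanner\ can be approximated within $O(\log n)$ for $k=2$~\cite{KP}, and within
$O(\sqrt n\log n)$ in general~\cite{BBMRY}. The two hardness results that we reprove are
from~\cite{BGJRW}. For $k\ge3$, that proof first applies five transformations to \minrep\ to
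obtain ``noise-resilient'' instances whose parameters lie in narrow ranges. It then attaches
butterflies on one side and brooms on the other, bounds the use of three classes of unintended
shortcuts, rerandomizes the remaining shortcuts, and extracts a cover by averaging. We know of no
other proof for constant~$k$.

\paragraph{Approximability of shortcut sets.}
In the shortcut set problem, one pays only for edges added to the input. Dinitz, Koranteng and
Nazari~\cite{DKN} reduced \minrep\ to this problem for every $k\ge3$, adapting the spanner
reductions of Kortsarz~\cite{Kort} and of Elkin and Peleg~\cite{EP}. Their result does not cover
TC-spanners. Chalermsook, Jiang, Mukhopadhyay and Nanongkai~\cite{CJMN} have a similar base
reduction, and observe that hardness passes to TC-spanners once the shortcuts outnumber the input
edges. They reach that regime through an intermediate Steiner shortcut problem and a geometric
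graph in the style of Hesse~\cite{Hesse}. Their theorem, under the Projection Games Conjecture,
gives bicriteria hardness for polynomially large~$k$; we do not recover it.

\subsection{Our Contributions}
We give a general reduction from shortcut sets in layered graphs to TC-spanners, the Product
Lemma (Lemma~\ref{lem:product}). It replaces the transformations, the brooms, the path
analysis and the rerandomization of~\cite{BGJRW}; see Table~\ref{table:results}. The only results
we use without proof are the standard hardness of \minrep\ and, for $k=2$, of \textsc{Set Cover}.

\begin{table}[h]
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Bhattacharyya et al.~\cite{BGJRW} & This paper\\
\hline\hline
\minrep\ instance & noise-resilient, then specialized & arbitrary\\
\hline
Hard graph & butterflies and brooms attached & one product with a butterfly\\
\hline
Lower bound & path analysis, rerandomization, averaging & averaging\\
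\hline
Loss in the ratio & $O(\log n)$ & at most $4$\\
\hline
\end{tabular}
\caption{The Two Reductions for Constant $k\ge3$}\label{table:results}
\end{table}

\paragraph{Borrowed ideas.} The graph $D$ of Section~\ref{sec:construction} is the one
in~\cite[Section~6.1]{DKN}, and Lemma~\ref{lem:shortcut} is essentially their result; we include
a full proof. The use of generalized butterflies~\cite{Woo} for this problem, and the count of
butterfly paths through a shortcut, come from~\cite{BGJRW}. The aim of making the shortcuts
outweigh the input by composing it with an auxiliary graph is explicit in~\cite{CJMN}. Our product
is a layered cross product in the sense of Even and Litman~\cite{EL}. The new step is to multiply
the \emph{whole} instance by one butterfly, so that a spanner of the product restricts to a
spanner of each of many copies of the instance.

\medskip\noindent
\textit{Organization.} Section~\ref{sec:overview} gives the construction and derives the main
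theorem from two lemmas. Appendix~\ref{app:k} proves them. Appendix~\ref{app:2} treats $k=2$.

\medskip\noindent
\textit{Notation.} We write $[m]=\{1,\dots,m\}$, and $u\leadsto v$ if $u$ reaches $v$ (possibly
$u=v$). The transitive closure $TC(D)$ is the set of pairs $(u,v)$ with $u\ne v$ and
$u\leadsto v$ in $D$. A digraph $D$ is \emph{layered of depth $L$} if its vertices are
partitioned into layers $V_0,\dots,V_L$ and every edge goes from some $V_{i-1}$ to $V_i$. A pair
of $TC(D)$ in $V_i\times V_j$ has \emph{span} $j-i$. The pairs of span $1$ are the edges; all
other pairs of $TC(D)$ are \emph{shortcuts}. A set $F$ of shortcuts is a \emph{$k$-shortcut set}
if $D+F$, the graph $D$ with $F$ added, is a $k$-TC-spanner of $D$. Let $\sigma_k(D)$ be the
least size of a $k$-shortcut set. Let $\tau_k(D)\ge\sigma_k(D)$ be the least size of one that has
only shortcuts of span~$2$, or $\infty$ if there is none.

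\section{Overview of Hardness Results for \tcspanner}\label{sec:overview}
\begin{theorem}[\cite{BGJRW}]\label{thm:main}
Fix an integer $k\ge3$ and $\eps\in(0,1)$. Unless $NP\subseteq DTIME(n^{\polylog n})$, no
polynomial-time algorithm approximates $S_k(G)$ within a factor of $2^{\log^{1-\eps}n}$ on
$n$-vertex digraphs $G$.
\end{theorem}

\subsection{The Construction and its Motivation}\label{sec:construction}
An instance of \minrep\ is a bipartite graph whose sides $A$ and $B$ are partitioned into nonempty
clusters $A_1,A_2,\dots$ and $B_1,B_2,\dots$. Call $(i,j)$ a \emph{superedge} if some edge joins
$A_i$ to $B_j$. A set $S\subseteq A\cup B$ \emph{covers} $(i,j)$ if it contains both ends of such
an edge, and is a \emph{rep-cover} if it covers every superedge. Let $\OPT$ be the least size of
a rep-cover. We assume that the graph has an edge, so $\OPT\ge1$.

\begin{fact}[\cite{Kort,EP}]\label{fact:minrep}
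Fix $\eps\in(0,1)$. Unless $NP\subseteq DTIME(n^{\polylog n})$, no polynomial-time algorithm
approximates $\OPT$ within $2^{\log^{1-\eps}n_0}$ on \minrep\ instances with $n_0$ vertices.
\end{fact}

\paragraph{From \minrep\ to shortcut sets.}
Build a graph $D$ on $A\cup B$ and some new vertices, as follows.
\begin{itemize}
\item For each cluster $A_i$, add vertices $x_i,x_i'$ and edges $x_i\to x_i'\to a$ for all
$a\in A_i$.
\item For each cluster $B_j$, add vertices $y_j',y_j$ and edges $b\to y_j'\to y_j$ for all
$b\in B_j$.
\item Replace each edge $ab$ of the instance by its own directed path of $k-2$ edges from
$a\in A$ to $b\in B$.
\end{itemize}
Then $D$ is layered of depth $k+2$, with $x_i\in V_0$, $V_2=A$, $V_k=B$ and $y_j\in V_{k+2}$.
Moreover, $x_i\leadsto y_j$ exactly when $(i,j)$ is a superedge. A short path from $x_i$ to $y_j$
must save two steps, and the intended way to do so is with shortcuts $(x_i,a)$ and $(b,y_j)$.

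\paragraph{From shortcut sets to \tcspanner.}
Every TC-spanner of a layered graph $D$ with $m$ edges contains those edges, so
$S_k(D)=m+\sigma_k(D)$. The term $m$ hides the term that is hard to compute. To correct this, we
make each edge $m$ times cheaper than a shortcut of span $2$.

Let $D$ be any layered graph of depth $L\ge2$ with $m\ge1$ edges. Its \emph{butterfly product}
$G$ has vertex set $V(D)\times[m]^L$. For each edge $(v,v')\in V_{i-1}\times V_i$ of $D$, it has
the edges
\[
(v,z)\to(v',z')\qquad\text{for all $z,z'\in[m]^L$ that agree outside coordinate $i$.}
\]
Thus a walk in $G$ is a walk in $D$ that carries a string, and may rewrite the $i$th letter on
entering layer~$i$. An edge of $D$ gives $m^{L+1}$ edges of $G$, whereas a shortcut of span $2$
gives $m^{L+2}$ shortcuts.

\subsection{Shortcut Analysis and Averaging}
The first lemma holds because an unintended shortcut can serve only one superedge.

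\begin{lemma}[{\bf Shortcut Lemma}]\label{lem:shortcut}
For $k\ge3$, the graph $D$ built from a \minrep\ instance satisfies
$\OPT/2\le\sigma_k(D)\le\tau_k(D)\le\OPT$.
\end{lemma}

The second holds because $G$ is covered by copies of $D$, no path can leave a copy and return
to it, and no shortcut belongs to many copies.

\begin{lemma}[{\bf Product Lemma}]\label{lem:product}
Let $D$ be any layered graph of depth $L\ge2$ with $m\ge1$ edges, and let $G$ be its butterfly
product. For every $k\ge1$,
\[
\sigma_k(D)\;\le\;\frac{S_k(G)}{m^{L+2}}\;\le\;\tau_k(D)+1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a \minrep\ instance on $n_0$ vertices, build $D$ and its butterfly product $G$. The graph
$D$ has $O(kn_0^2)$ vertices and edges, and $L=k+2$ is constant. So $G$ is built in polynomial
time and has $n\le n_0^c$ vertices, for a constant $c=c(k)$. By the two lemmas,
\[
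\OPT/2\;\le\;S_k(G)/m^{k+4}\;\le\;\OPT+1\;\le\;2\,\OPT .
\]
Hence approximating $S_k(G)$ within $2^{\log^{1-\eps}n}$ approximates $\OPT$ within
$4\cdot2^{(c\log n_0)^{1-\eps}}$. For large $n_0$ this is at most $2^{\log^{1-\eps/2}n_0}$.
Now apply Fact~\ref{fact:minrep} with $\eps/2$.
\end{proof}

\appendix
\section{$2^{\log^{1-\eps}n}$-Hardness of \tcspanner\ for Constant $k\ge3$}\label{app:k}

\begin{proof}[Proof of Lemma~\ref{lem:shortcut} (Shortcut Lemma)]
\textbf{Upper bound.} Given a rep-cover $S$, add the shortcuts $(x_i,a)$ for $a\in S\cap A_i$ and
$(b,y_j)$ for $b\in S\cap B_j$. These are $|S|$ shortcuts of span $2$. A pair of span at most $k$
is already within distance $k$. Any other pair of $TC(D)$ goes from $x_i$ or $x_i'$ to $y_j'$ or
$y_j$, for some superedge $(i,j)$. Take an edge $ab$ of the instance with $a\in S\cap A_i$ and
$b\in S\cap B_j$. The pair is now joined by one step to $a$, then $k-2$ steps to $b$, and one
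final step. So $\tau_k(D)\le\OPT$.

\smallskip\noindent
\textbf{Lower bound.} Let $F$ be a $k$-shortcut set. We build a rep-cover $S$ from at most two
vertices per shortcut. Call a shortcut \emph{canonical} if it has the form $(x_i,a)$ or $(b,y_j)$
with $a\in A$, $b\in B$. For each canonical shortcut in $F$, put its end in $A\cup B$ into $S$.

Any other shortcut $(u,v)\in F$ starts in a layer below $k$ and ends in a layer above $2$.
In $D$, the vertices of layers $1,\dots,k-1$ have in-degree $1$, and those of layers
$3,\dots,k+1$ have out-degree $1$. So exactly one pair $(i,j)$ has $x_i\leadsto u$ and
$v\leadsto y_j$, and this pair is a superedge. Put into $S$ two vertices that cover it.

Now let $(i,j)$ be any superedge, and take a path of at most $k$ edges from $x_i$ to $y_j$ in
$D+F$. If it uses a non-canonical shortcut, the two vertices chosen for that shortcut cover
$(i,j)$. Otherwise each shortcut on it saves one step, so it uses two. They must be $(x_i,a)$ and
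$(b,y_j)$, with $a\in A_i$, $b\in B_j$ and $a\leadsto b$. Then $ab$ is an edge of the instance and
$a,b\in S$. Hence $S$ is a rep-cover, and $\OPT\le2|F|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product} (Product Lemma)]
The graph $G$ is layered, with $(v,z)$ in the layer of $v$. For $v\in V_i$ and $v'\in V_j$ with
$i\le j$,
\begin{equation}\label{eq:reach}
(v,z)\leadsto(v',z')\quad\Longleftrightarrow\quad
v\leadsto v'\text{ and $z,z'$ agree outside coordinates }i+1,\dots,j ,
\end{equation}
since the step into layer $h$ can set coordinate $h$ arbitrarily and changes no other
coordinate. When \eqref{eq:reach} holds, call $((v,z),(v',z'))$ a \emph{lift} of $(v,v')$. A pair
of span $\ell$ in $TC(D)$ has $m^{L+\ell}$ lifts.

For each of the $m^{2L}$ choices of $s,t\in[m]^L$, define
\[
\phi_{s,t}(v)=\bigl(v,\,(t_1,\dots,t_i,s_{i+1},\dots,s_L)\bigr)\qquad(v\in V_i,\ 0\le i\le L),
\]
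and call the image of $\phi_{s,t}$ the \emph{copy} $(s,t)$. By \eqref{eq:reach}, $\phi_{s,t}$
sends each pair of $TC(D)$ to one of its lifts. The copies have two properties.
\begin{enumerate}
\item[(a)] \emph{A pair of span $\ell$ in $TC(G)$ lies in exactly $m^{L-\ell}$ copies.}
Let its ends be in layers $i<j$. Containing them prescribes $s_{i+1},\dots,s_L$ and
$t_1,\dots,t_j$, consistently by \eqref{eq:reach}. The other $i+(L-j)=L-\ell$ letters are free.
\item[(b)] \emph{If $p\leadsto w\leadsto q$ in $G$, and $p,q$ lie in copy $(s,t)$, then so does
$w$.} Let $w$ be in layer $h$. By \eqref{eq:reach}, its coordinates above $h$ agree with those of
$p$, hence with $s$. Its first $h$ coordinates agree with those of $q$, hence with $t$.
\end{enumerate}

\noindent
\textbf{Upper bound.} Let $F$ be a $k$-shortcut set of $D$ with only shortcuts of span $2$. Let
$K$ consist of all lifts of the edges of $D+F$. It has
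$m\cdot m^{L+1}+|F|\,m^{L+2}=(|F|+1)\,m^{L+2}$ edges, all in $TC(G)$. By (a) and
\eqref{eq:reach}, every pair of $TC(G)$ equals $(\phi_{s,t}(v),\phi_{s,t}(v'))$ for some $s,t$
and some $v\leadsto v'$. There is a path of at most $k$ edges from $v$ to $v'$ in $D+F$, and
$\phi_{s,t}$ maps it to a path in $K$. So $K$ is a $k$-TC-spanner of $G$.

\smallskip\noindent
\textbf{Lower bound.} Let $K$ be a $k$-TC-spanner of $G$ with $S_k(G)$ edges. Let $F_{s,t}$ be the
set of shortcuts of $D$ that $\phi_{s,t}$ sends to edges of $K$. If $v\leadsto v'$, then $K$ has a
path of at most $k$ edges from $\phi_{s,t}(v)$ to $\phi_{s,t}(v')$. By (b), this path stays in
copy $(s,t)$, so deleting the strings turns it into a path in $D+F_{s,t}$. Thus every $F_{s,t}$ is
a $k$-shortcut set of $D$. Shortcuts have span at least $2$, so by (a) each edge of $K$
contributes to at most $m^{L-2}$ of these sets. Therefore
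\[
m^{2L}\,\sigma_k(D)\;\le\;\sum_{s,t}|F_{s,t}|\;\le\;m^{L-2}\,S_k(G).\qedhere
\]
\end{proof}

\section{$\Omega(\log n)$-Hardness of \textsc{2-TC-Spanner}}\label{app:2}
\begin{theorem}[\cite{BGJRW}]\label{thm:two}
For some constant $\gamma'>0$, it is NP-hard to approximate $S_2(G)$ within $\gamma'\log n$.
\end{theorem}

\begin{fact}[\cite{RS}]\label{fact:sc}
For some constant $\gamma>0$, it is NP-hard to approximate the size of a smallest set cover within
$\gamma\log n_0$, where $n_0$ is the total number of sets and elements.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take a \textsc{Set Cover} instance with optimum $\OPT\ge1$. Let $D$ have layers $\{x\}$,
$\{x'\}$, the sets, and the elements, with edges $x\to x'\to T\to e$ for every set $T$ and every
$e\in T$. The only pairs of span more than $2$ are the pairs $(x,e)$. Adding $(x,T)$ for each $T$
in a smallest cover shows that $\tau_2(D)\le\OPT$.

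Conversely, take a $2$-shortcut set $F$. Choose $T$ for each $(x,T)\in F$, and choose some set
containing $e$ for each $(x,e)$ or $(x',e)$ in $F$. A path of at most two edges from $x$ to $e$
uses a shortcut, and the set chosen for that shortcut contains $e$. So the chosen sets form a
cover, and $\sigma_2(D)\ge\OPT$.

By Lemma~\ref{lem:product} with $L=3$, the butterfly product $G$ satisfies
$\OPT\le S_2(G)/m^5\le2\,\OPT$. It is built in polynomial time and has $n\le n_0^c$ vertices for a
constant $c$. Fact~\ref{fact:sc} gives the theorem with $\gamma'=\gamma/(2c)$.
\end{proof}

\end{document}
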